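\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Real inflection of hyperelliptic curves by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Cotterill and Garay L\'opez counted real inflection points of the
multiples of the $g^1_2$ on a real hyperelliptic curve, by degenerating the
curve to a metrized complex of elliptic curves in a hybrid Berkovich space.

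We prove their counts and their regeneration formula using only the formula
of Pl\"ucker and the theorem of Hurwitz on zeros of holomorphic functions.
The regeneration formula needs a correction term, which we identify. It can
be nonzero, but it vanishes when the elliptic curves avoid finitely many
moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\it Patchworking}, introduced by Viro \cite{V}, assembles a real algebraic
curve from simpler pieces, each of which is seen at its own scale. It
controls more than topology: Brugall\'e and L\'opez de Medrano \cite{BL} used
it to locate the real inflection points of plane curves, and Lang and
Renaudineau \cite{LR} did the same for logarithmic inflection points.

\medskip
The hyperelliptic case is due to Biswas, Cotterill and Garay L\'opez
\cite{BCG}. They compare the inflection of a patchworked curve with that of
its elliptic pieces by way of Jonsson's results on hybrid spaces \cite{J},
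tropicalization, and the metrized complexes of Amini and Baker \cite{AB}.
The sequels \cite{CG1,CG2,CDH} study the Wronskians that arise and their
arithmetic refinements. We know of no other proof of the comparison itself.

\medskip
Here we carry out the comparison in one complex variable. Rescaling $x$ and
applying Hurwitz's theorem, we find inflection points of the patchworked
curve near those of each piece. Pl\"ucker's formula then shows that we have
found all of them, because {\it the number of inflection points away from the
ramification locus is proportional to the geometric genus}. So no limit
object has to be built, and the regions between the pieces never have to be
examined.

\medskip
We keep the conventions of \cite[Sect.~3]{BCG}. A real hyperelliptic curve
$X$ of genus $g\geq1$ is the smooth projective model of $y^2=f(x)$, where
$f\in\R[x]$ is separable of degree $2g+1$. We write $n(X)$ for the number of
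components of $X(\R)$, $R_\pi$ for the ramification divisor of
$\pi=x:X\to\pp^1$, and $D=2\cdot\infty$. Inflection points are counted with
their weights, and $\deg_\R$ is the degree of the part of a divisor supported
on real points. The first statement comprises Theorems 1, 2, 3.3 and 5.7 of
\cite{BCG}.

\begin{theorem}\label{counts}
If $1\leq k\leq g$, then $\Inf|kD|=\binom{k+1}{2}R_\pi$, and $|kD|$ has
exactly $k(k+1)n(X)$ real inflection points. If $k>g$, then every point of
$R_\pi$ has weight $\binom{g+1}{2}$, and $|kD|$ has at least $g(g+1)n(X)$
real inflection points.
\end{theorem}

To state the regeneration theorem, fix $k\geq g\geq2$ and a patchworking
polynomial
\[
f_t(x)=\sum_{j=1}^{2g+1}a_jt^{\nu(j)}x^j,\qquad a_j\in\R,\quad
a_1a_3\cdots a_{2g+1}\neq0,
\]
where the lower convex hull of the graph of $\nu$ has its vertices exactly
over $1,3,\dots,2g+1$. Let $Q_i$ be the sum of those $a_jx^j$ for which
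$(j,\nu(j))$ lies on the $i$-th edge. Then $Q_i=x^{2i-1}q_i$ with $q_i$
quadratic, and we assume that each $q_i$ has distinct roots. Let $E_i$ be the
smooth model of $y^2=Q_i$. It has genus one, and it carries the series $H_i$
of degree $2k$ spanned by $1,x,\dots,x^k$ and the $x^jy$ with $0\leq j<k-g$.

\begin{theorem}\label{regeneration}
For all sufficiently small $t>0$, the curve $X_t:y^2=f_t(x)$ has genus $g$,
and on it
\begin{equation}\label{formula}
\deg_\R\Inf|kD|=\sum_{i=1}^g\deg_\R\Inf(H_i)-g(g-1)(2k-g+1)-4\delta
\end{equation}
for an integer $\delta\geq0$. We have $\delta=0$ provided that, for every $i$,
\begin{equation}\tag{$*$}\label{simple}
\text{the real inflection points of $H_i$ at which $x$ is unramified are simple.}
\end{equation}
\end{theorem}

The integer $\delta$ counts the conjugate pairs of $x$-coordinates that split
off from multiple real inflection points of the pieces. Formula
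\eqref{formula} is stated in \cite[Thm.~5.9]{BCG} with $\delta=0$ and without
\eqref{simple}. In that form it is false, as {\bf Example~\ref{counter}}
shows. Little is lost, however. By {\bf Proposition~\ref{rare}}, condition
\eqref{simple} always holds if $q_i$ has real roots, and otherwise it fails
for only finitely many values of the ratio of the roots.

\medskip
Several ingredients are borrowed. Reading weights off a monomial basis is
classical for the canonical series \cite[p.~274]{GH}, and is the method of
\cite[Thms.~5.3 and 5.7]{BCG}; our Lemma~\ref{weight} merges those
computations into one, and also replaces the row reduction in
\cite[Thm.~3.3]{BCG}. The descent of the Wronskian to the $x$-line is in
\cite[Prop.~3.2]{BCG}, and the genus one case of Lemma~\ref{degree} is
recorded in \cite[Sect.~6]{BCG} and \cite{CG2}. Rescaling is Viro's device.
Our contribution is to show that these facts suffice, and to find and delimit
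the exceptions to the formula.

\medskip
Section~\ref{facts} states the two classical results that we rely on.
Theorem~\ref{counts} is proved in Section~\ref{series} and
Theorem~\ref{regeneration} in Section~\ref{rescaling}. The last two sections
are not needed for these proofs: Section~\ref{multiple} examines condition
\eqref{simple}, and Section~\ref{construction} constructs curves with
controlled real inflection.

\section{Classical facts and notation}\label{facts}

Let $V$ be an $N$-dimensional space of sections of a line bundle of degree
$d$ on a smooth projective complex curve of genus $h$. Its nonzero elements
vanish at a point $P$ to orders $o_0<\dots<o_{N-1}$. The {\it weight} of $P$
is $|P|=\sum_j(o_j-j)$, and $\Inf(V)=\sum_P|P|\cdot P$. The weight is also
the order at $P$ of the Wronskian of a basis of $V$, computed in a local
coordinate and a local trivialization. {\it Pl\"ucker's formula}
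\cite[Prop.~1.1]{EH} says that
\[
\deg\Inf(V)=N\bigl(d+(N-1)(h-1)\bigr).
\]

Suppose that functions $\varphi_t$, holomorphic near a closed disc, converge
uniformly on it to $\varphi$ as $t\to0$, and that $\varphi$ has no zero on
the boundary. {\it Hurwitz's theorem} says that for small $t$ the functions
$\varphi_t$ and $\varphi$ have equally many zeros in the disc, counted with
multiplicity.

\section{Linear series on double covers of the line}\label{series}

We treat a hyperelliptic curve and its elliptic pieces together. Fix
$g,k\geq1$, and put $\mu=\max(k-g,0)$ and $N=k+1+\mu$. Let $F\in\R[x]$ be
nonzero of degree at most $2g+1$, and regard $\infty$ as a root of $F$ of
multiplicity $2g+2-\deg F$. Assume that {\it all roots of $F$ have odd
multiplicity}. The smooth projective model $C_F$ of $y^2=F(x)$ is then a
double cover of $\pp^1$ branched exactly at the roots. So there are $2h+2$
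distinct roots, where $h$ is the genus of $C_F$. Set
\[
V_F=\{A+By\ :\ A,B\in\C[x],\ \deg A\leq k,\ \deg B<\mu\}.
\]
The poles of $x$ and $y$ at $\infty$ have orders $2$ and $\deg F$. Hence
$V_F$ is an $N$-dimensional space of sections of
$\mathcal{O}(2k\cdot\infty)$.

For $F=Q_i$ this is $H_i$. For $F=f$ separable of degree $2g+1$ it is the
complete series $|kD|$: every function regular away from $\infty$ has the
form $A+By$, and the poles of the two terms cannot cancel, since their orders
have opposite parity.

\begin{lemma}\label{weight}
The point of $C_F$ over a root of multiplicity $m$ has weight
\[
\binom{\min(k,g)+1}{2}+\mu(m-1).
\]
\end{lemma}

\begin{proof}
At a finite root $p$ use the basis $(x-p)^j$, $(x-p)^jy$, and at $\infty$ use
$x^{k-j}$, $x^{\mu-1-j}y$. In both cases the sections vanish to the orders
\[
0,2,\dots,2k\qquad\text{and}\qquad m+2j\quad(0\leq j<\mu),
\]
which are distinct because $m$ is odd. For $m=1$ they are
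$0,1,\dots,2\mu$ followed by $2\mu+2,2\mu+4,\dots,2k$, so the weight is
$1+2+\dots+(k-\mu)$. For general $m$, each of the $\mu$ odd orders is larger
by $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counts}]
Lemma~\ref{weight} with $m=1$ gives the weights along $R_\pi$. If $k\leq g$
there is no other inflection point, since at an unramified point over $p$ the
basis $(x-p)^j$ vanishes to orders $0,1,\dots,k$. The real branch points cut
$\R\pp^1$ into arcs on which $f$ is alternately positive and negative, and
the components of $X(\R)$ correspond to the positive arcs. Hence exactly
$2n(X)$ points of $R_\pi$ are real, and both counts follow.
\end{proof}

From now on $k\geq g$. Let $S_F$ be the part of $\Inf(V_F)$ supported away
from the ramification points.

\begin{lemma}\label{degree}
We have $\deg S_F=4\mu(k+1)\,h$.
\end{lemma}

\begin{proof}
Since $2k=N+g-1$, Pl\"ucker's formula gives the total weight $gN+hN(N-1)$.
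The multiplicities of the $2h+2$ roots add up to $2g+2$. So by
Lemma~\ref{weight} and $N=2\mu+g+1$, the ramification points have total
weight
\[
(h+1)g(g+1)+2\mu(g-h)=gN+h\bigl(g(g+1)-2\mu\bigr).
\]
The difference is $h\bigl(N(N-1)-g(g+1)+2\mu\bigr)=4h\mu(\mu+g+1)$.
\end{proof}

Away from the ramification points, $x$ is a local coordinate and
$y'=(F'/2F)y$. Therefore
\[
W_F:=y^{-\mu}\Wr(1,x,\dots,x^k,y,xy,\dots,x^{\mu-1}y)
\]
is a polynomial in $x,1/F,F',F'',\dots$ whose coefficients are rational
numbers independent of $F$. Let $Z_F$ be its divisor of zeros on
$\{x\in\C:F(x)\neq0\}$. Then $S_F$ is the pullback of $Z_F$. Each point $z$
of $Z_F$ has two preimages, and they are real exactly when $z\in\R$ and
$F(z)>0$.

Finally, for real $c,\lambda>0$,
\begin{equation}\label{scale}
G(x)=cF(\lambda x)\quad\Longrightarrow\quad
Z_F\text{ is the image of }Z_G\text{ under }x\mapsto\lambda x,
\end{equation}
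because $(x,y)\mapsto(\lambda x,y/\sqrt c)$ is an isomorphism $C_G\to C_F$
that identifies $V_F$ with $V_G$.

\section{Regeneration via rescaling}\label{rescaling}

\begin{proof}[Proof of Theorem~\ref{regeneration}]
Let $j\mapsto\alpha_i+\beta_ij$ be the affine function defining the $i$-th
edge of the lower hull, so that $\beta_1<\dots<\beta_g$. As $t\to0^+$,
\[
F_{i,t}(x):=t^{-\alpha_i}f_t(t^{-\beta_i}x)
=\sum_ja_jt^{\nu(j)-\alpha_i-\beta_ij}x^j\ \longrightarrow\ Q_i(x)
\]
coefficientwise. For each $i$, choose disjoint closed discs in $\C^*$ centred
at the roots of $q_i$ and at the points of $Z_{Q_i}$, such that those with
nonreal centre miss $\R$. For such a disc $\Delta$ put
$\Delta_t=t^{-\beta_i}\Delta$. Since the $\beta_i$ are distinct, all the
discs $\Delta_t$, for all $i$, are disjoint when $t$ is small.

\medskip
{\it Ramification points.} Let $\Delta$ be centred at a root of $q_i$. By
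Hurwitz's theorem, $f_t$ has exactly one root in $\Delta_t$. By conjugation,
this root is real if and only if the centre is. Together with $0$ we have
found $2g+1$ distinct roots, so $X_t$ has genus $g$.

Thus the branch points of $X_t$ correspond to the roots of the $q_i$, the
root $0$ of $Q_1$, and the root $\infty$ of $Q_g$. This correspondence
preserves reality, and by Lemma~\ref{weight} it preserves weights, all these
roots being simple. What remains on the pieces is, for each $1\leq i<g$, the
root $\infty$ of $Q_i$ and the root $0$ of $Q_{i+1}$. Both are real, and
their multiplicities are $2g-2i+1$ and $2i+1$. By Lemma~\ref{weight} their
weights add up to
\[
g(g+1)+2g\mu=g(2k-g+1).
\]
These $g-1$ pairs account for the term $g(g-1)(2k-g+1)$ in \eqref{formula}.

\medskip
{\it Other points.} Let $\Delta$ be centred at a point $z$ of multiplicity
$w$ in $Z_{Q_i}$. As $Q_i$ has no zero in $\Delta$, we have
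$W_{F_{i,t}}\to W_{Q_i}$ uniformly there. By Hurwitz's theorem and
\eqref{scale}, the disc $\Delta_t$ contains exactly $w$ points of $Z_{f_t}$,
counted with multiplicity. There are no points of $Z_{f_t}$ outside these
discs, because Lemma~\ref{degree} gives
\[
\sum_{i=1}^g\deg Z_{Q_i}=g\cdot2\mu(k+1)=\deg Z_{f_t}.
\]

If $z$ is not real, then $\Delta_t$ misses $\R$. If $z$ is real, then for
small $t$ the sign of $f_t$ on $\Delta_t\cap\R$ is that of $Q_i(z)$. So real
inflection points, of $X_t$ and of $E_i$ alike, come only from the discs with
$z\in\R$ and $Q_i(z)>0$. Such a disc contributes $2w$ to $\deg_\R S_{Q_i}$.
It contributes $2(w-2\delta_\Delta)$ to $\deg_\R S_{f_t}$, where
$\delta_\Delta$ is the number of nonreal conjugate pairs among the $w$ points
in $\Delta_t$. This proves \eqref{formula} with
$\delta=\sum\delta_\Delta$, the sum being over these discs. Under
\eqref{simple} each of them has $w=1$, and so $\delta=0$.
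\end{proof}

\section{Multiple inflection points on the elliptic pieces}\label{multiple}

We first show that $\delta$ cannot be omitted from \eqref{formula}. Up to
scaling, the cubic $Q_1$ below is the one for which Cotterill and Garay
L\'opez noticed a multiple root of the Wronskian \cite[Sect.~2]{CG1}.

\begin{example}\label{counter}
Take $g=2$, $k=3$ and
\[
f_t=3x-3x^2+x^3+tx^4+t^2x^5.
\]
Then $q_1=3-3x+x^2$ and $q_2=1+x+x^2$ have distinct roots, and the Wronskian
of $1,x,x^2,x^3,y$ is $12y^{(4)}$. Put $u=x-1$, so that $Q_1=1+u^3$, and let
$y=\sqrt{f_t}>0$ near $u=t=0$. At $t=0$ we have
\[
y=1+\frac{u^3}{2}-\frac{u^6}{8}+\cdots,\qquad
\frac{\partial y}{\partial t}=\frac{(1+u)^4}{2\sqrt{1+u^3}},
\]
and the coefficient of $u^4$ in the second expression is $-\frac12$. Hence
\[
y^{(4)}=-u^2a(u)-t\,b(u,t),\qquad a(0)=45,\quad b(0,0)=12,
\]
with $a$ and $b$ real analytic. So $H_1$ has real inflection points of weight
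two at $(1,\pm1)$. But $y^{(4)}<0$ for all small real $u$ and small $t>0$.
The double zero therefore splits into a conjugate pair, and $\delta\geq1$.
\end{example}

Such examples are rare. For $k=g$ there are none, since $S_{Q_i}=0$ by
Lemma~\ref{degree}. For $k>g$ we use the logarithmic derivative argument
familiar from the Mason--Stothers theorem, whose extremal cases are covers
with three branch points \cite{St}.

\begin{prop}\label{rare}
Let $k>g$. If \eqref{simple} fails for $H_i$, then the two roots of $q_i$ are
nonreal, and their ratio lies in a finite set depending only on $g$ and $k$.
\end{prop}

\begin{proof}
Let $P$ be a real unramified point of weight at least two, lying over $z$. We
first find $e\in\{0,1\}$ and real polynomials $A,B$, not both zero, with
\begin{equation}\label{section}
\begin{gathered}
\deg A\leq k-e,\qquad\deg B\leq\mu-1-e,\\
\ord_P(A+By)\geq M:=N+1-2e.
\end{gathered}
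\end{equation}
As $P$ and $H_i$ are real, every vanishing order is attained by a real
section. If $o_{N-1}\geq N+1$, we may take $e=0$. Otherwise $o_{N-1}=N$ and
$o_{N-2}=N-1$; let $s=A+By$ and $s_1=A_1+B_1y$ have these orders. The
polynomial $s_1B-sB_1=A_1B-AB_1$ has degree at most $N-2$ and order at least
$N-1$ at $z$, so it is zero. Comparing orders in $s_1B=sB_1$ gives $B(z)=0$,
and then $A(z)=0$. Now $s/(x-z)$ satisfies \eqref{section} with $e=1$.

In \eqref{section} both $A$ and $B$ are nonzero, because $M$ exceeds both
degree bounds. Note also that $\deg AB\leq M-3$.

\medskip
{\it The roots are nonreal.} Suppose they are real. Then
$J=\{x\in\R:Q_i(x)\leq0\}$ consists of a segment and a half-line, and the
branch of $y$ at $P$ extends to $\C\setminus J$. Let $\ell$ be a real
polynomial of degree at most one. The residue of $\ell B^2y/(x-z)^M$ at $z$
equals that of $-\ell AB/(x-z)^M$, which is zero because
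$\deg\ell AB\leq M-2$. At infinity, $\ell B^2y/(x-z)^M=O(|x|^{-5/2})$.
Cauchy's theorem now gives
\[
\int_J\frac{\ell B^2y_+}{(x-z)^M}\,dx=0,
\]
where $y_+$ is the boundary value of $y$ from above, the one from below being
$-y_+$. Inside each of the two components of $J$, the function
$\sqrt{-1}\,y_+/(x-z)^M$ is real, nonzero and of constant sign. Take $\ell=1$
if the two signs agree, and let $\ell$ have a simple zero between the
components if they differ. The integral is then nonzero, a contradiction.

\medskip
{\it Finiteness.} Cancel the greatest common divisor of $A$ and $B$, and then
put $d=\deg AB$. The inequality $\ord_P(A+By)\geq d+3$ survives, and now
$A(z)\neq0$. So the nonconstant function $\varphi=B^2Q_i/A^2$ takes the value
$1$ at $z$ with multiplicity at least $d+3$. We have
\[
\frac{\varphi'}{\varphi}
=2\frac{B'}{B}-2\frac{A'}{A}+\frac{2i-1}{x}+\frac{q_i'}{q_i}
=\frac{T}{xq_iAB},
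\]
where $T$ is a nonzero polynomial of degree at most $d+2$. It vanishes to
order at least $d+2$ at $z$, and hence nowhere else. Moreover
$\varphi(\infty)\in\{0,\infty\}$, as $\deg Q_i$ is odd. Thus
$\varphi:\pp^1\to\pp^1$ is branched only over $0,1,\infty$, and its degree is
at most $2k$.

Such a cover is determined, up to an automorphism of the source, by two
monodromy permutations, so there are finitely many. The zeros and poles of
$\varphi$ of odd order are exactly $0$, $\infty$ and the two roots of $q_i$.
The ratio of those roots is a cross-ratio of these four points, and therefore
takes finitely many values.
\end{proof}

\section{Construction of curves with controlled real inflection}
\label{construction}

Fix $k>g>1$. Let $q_1,\dots,q_g$ be real quadratics, each with distinct
nonzero roots, such that the leading coefficient of $q_i$ is the constant
term of $q_{i+1}$. Their coefficients, together with
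$\nu(j)=\lfloor j^2/4\rfloor$, define a patchworking polynomial $f_t$ with
pieces $Q_i=x^{2i-1}q_i$. Put $s_i=\deg_\R S_{Q_i}$.

\begin{coro}\label{curves}
Suppose that exactly $n-1$ of the $q_i$ have real roots, and that
\eqref{simple} holds for every $i$. Then for small $t>0$ we have $n(X_t)=n$
and
\[
\deg_\R\Inf|kD|=g(g+1)n+s_1+\dots+s_g.
\]
Such quadratics exist for every $1\leq n\leq g+1$.
\end{coro}

\begin{proof}
The proof of Theorem~\ref{regeneration} shows that $X_t$ has $2n$ real branch
points and that $\deg_\R S_{f_t}=\sum s_i$. Each real ramification point adds
$\binom{g+1}{2}$. For existence take $q_i=1+c_ix+x^2$, with $|c_i|>2$ for
$n-1$ indices and $|c_i|<2$ for the others. Proposition~\ref{rare} excludes
only finitely many values of $c_i$.
\end{proof}

\begin{rem}
If $s_i=s_\R(2)$ whenever $q_i$ has real roots and $s_i=s_\R(1)$ otherwise,
the count becomes
\[
g(g+1)n+(n-1)s_\R(2)+(g-n+1)s_\R(1),
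\]
which is the formula of \cite[Thm.~6.1]{BCG}. That application takes the real
count of a piece to be independent of its position $i$ in the chain. But
$H_i$ depends on $i$, as its weights at $0$ and $\infty$ already show. We
make no claim of independence, and for this reason we keep the $s_i$ separate
in Corollary~\ref{curves}.
\end{rem}

\end{document}
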